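\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dr}{{\rm d}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Topology-Preserving Approximation of Rough Open Sets]{Topology-Preserving Interior Approximation\\ of Rough Open Sets with Optimal Perimeter}
\author{Claude}
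\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, and Torres showed that a bounded open set $\Omega\subset\R^n$ is the limit of a sequence of compactly contained smooth sets of bounded perimeter exactly when
\[
\HH^{n-1}(\partial\Omega\setminus\Omega^0)<\infty. \tag{$*$}
\]
We replace the sequence by the family of all sublevel sets of one Morse function, with perimeters converging to the least possible value, and we determine the dimensions in which the topology of $\Omega$ can be kept. If $n\ne3$ and $\Omega$ is diffeomorphic to the interior of a compact manifold, then $(*)$ holds if and only if $\Omega$ is foliated near its boundary by smooth closed hypersurfaces of bounded area that exhaust it. If $n\neq3$ and $\Omega$ is any simply connected domain, then $(*)$ holds if and only if $\Omega$ can be approximated from inside by smooth balls of bounded perimeter. Both statements fail for $n=3$, even for a tame topological ball whose boundary has finite area and is smooth except at one point.
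\end{abstract}
\maketitle

\section{Introduction}

This paper studies the shape of the smooth sets by which a rough open set can be approximated from inside with bounded perimeter. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a nonempty bounded open set, and $\Omega^0$ and $\Omega^1$ are the sets of points at which it has density $0$ and $1$. Set
\begin{equation}\label{Pstar}
P_*(\Omega):=\inf\Big\{\liminf_{k\to\infty}P(E_k)\,:\,E_k\Subset\Omega\text{ smooth},\ E_k\to\Omega\text{ in }L^1\Big\}.
\end{equation}
Chen-Li-Torres \cite[Theorem 3.1]{CLT} proved that $P_*(\Omega)<\infty$ if and only if
\begin{equation}\label{star}
\HH^{n-1}(\partial\Omega\setminus\Omega^0)<\infty,
\end{equation}
and derived from this a Gauss-Green formula on domains with cracks. Earlier, Schmidt \cite{Sch} had shown that $P_*(\Omega)=P(\Omega)$ when $\HH^{n-1}(\partial\Omega)=P(\Omega)$. Gui-Hu-Li \cite{GHL} sharpened both results: if $P(\Omega)<\infty$, then $P_*(\Omega)-P(\Omega)$ is comparable to $\HH^{n-1}(\partial\Omega\cap\Omega^1)$. Ruf \cite{Ruf} extended the characterization to open sets of finite measure. These theorems produce sequences of sets, with no control of their topology.

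One often wants a continuous family of sets that are diffeomorphic to $\Omega$. For a plane domain bounded by a rectifiable Jordan curve, the images of concentric discs under the Riemann map form such a family, and their perimeters converge to $P(\Omega)$ by the theorem of F. and M. Riesz. In higher dimensions, Chen-Frid \cite{CF} based their theory of normal traces on deformations of the boundary, which exist for Lipschitz domains; see Chen-Comi-Torres \cite{CCT}. Ball-Zarnescu \cite{BZ} constructed diffeomorphic smooth approximations of all domains of class $C^0$, without a bound on the perimeter.

We ask whether \eqref{star} alone gives control of the perimeter and of the topology at the same time. The answer is yes precisely when $n\ne3$. More exactly, we prove the following statements.

\begin{enumerate}
\item[(I)] In every dimension, \eqref{star} holds if and only if $\Omega$ has a Morse exhaustion function $u$ \emph{all} of whose level sets have uniformly bounded area. Moreover, $u$ can be chosen with the optimal limit
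\begin{equation}\label{opt}
\lim_{t\to\infty}\HH^{n-1}(\{u=t\})=P_*(\Omega)
\end{equation}
(Theorem \ref{morse}).
\item[(II)] If $n\ne3$, then $u$ can in addition be chosen without critical points near $\partial\Omega$, under the necessary assumption that $\Omega$ is diffeomorphic to the interior of a compact manifold (Theorem \ref{collar}). For $n\ge4$, any Morse exhaustion function with only finitely many critical points of index $\ge n-1$, or only finitely many of index $\le1$, satisfies \eqref{opt} after composition with a diffeomorphism of $\Omega$ (Theorem \ref{flex}).
\item[(III)] If $n\ne3$ and $\Omega$ is simply connected, with no further topological assumption, then the infimum in \eqref{Pstar} is attained by a nested one-parameter family of smooth balls (Theorem \ref{balls}).
\item[(IV)] In $\R^3$ there is a tame topological ball $\Omega$ whose boundary has finite area and is smooth except at one point, and for which the genus tends to infinity along every smooth interior approximation of bounded perimeter (Theorem \ref{three}). Thus (II) and (III) fail for $n=3$.
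\end{enumerate}

The planar cases of (II) and (III) follow from classical function theory and are included for completeness. The other positive results come from one reduction. We construct a graph in $\Omega$ such that, up to a diffeomorphism, the areas of the level sets of a function are controlled by its values on the graph. For $n\geq4$, these values can be prescribed by a second diffeomorphism. In $\R^3$, knotting gives an obstruction.

Several of the underlying ideas are borrowed. Pushing hypersurfaces toward a skeleton goes back to Federer-Fleming \cite{FF}. Guth \cite{Guth} applied it to families of hypersurfaces, and Chambers-Liokumovich \cite{CL} constructed nested Morse families across regions of small volume; statement (I) is close to this work. That topology costs no area for manifolds of dimension at least three was shown, for mappings in a homotopy class, by White \cite{White}. The proof of (III) uses engulfing in the manner of Stallings \cite{Sta}. Covering spaces were used to bound the geometry of knots from below by Gromov-Guth \cite{GG}.

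In \S2 we fix notation and select a good minimizing sequence. The reduction to a graph and (I) are proved in \S3, statements (II) and (III) in \S4, and (IV) in \S5. In \S6 we apply the results to normal traces and comment on the hypotheses.

\section{Basic Notation and Minimizing Sequences}

This section collects the notation and the elementary properties of $P_*$ that we need.

We denote by $\rho_\delta$ the standard symmetric mollifier, by $e_1,\dots,e_n$ the standard basis, and by $\pi_i:\R^n\to\R^{n-1}$ the map that deletes the $i$th coordinate. A point is \emph{dyadic} if all its coordinates are dyadic rationals. A \emph{smooth ball} is a smooth open set whose closure is diffeomorphic to the closed unit ball. An \emph{exhaustion function} is a function $u\in C^\infty(\Omega)$ for which every set $\{u\le t\}$ is compact. If $u$ is a Morse function, then the Morse lemma gives
\begin{equation}\label{locbd}
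\sup_t\HH^{n-1}(K\cap\{u=t\})<\infty\qquad\text{for every compact }K\subset\Omega.
\end{equation}

We use standard differential topology as presented in \cite{Hirsch}: general position, density of Morse functions, tubular neighborhoods, isotopy extension, and the disc theorem. The last says that two orientation-preserving embeddings of a closed $n$-ball into a connected oriented $n$-manifold differ by a compactly supported diffeomorphism.

By the usual smoothing argument \cite[Theorem 13.8]{Maggi}, the infimum in \eqref{Pstar} is unchanged if all sets $E_k\Subset\Omega$ of finite perimeter are admitted. This has two consequences. First, every exhaustion function satisfies
\begin{equation}\label{lower}
\liminf_{t\to\infty}\HH^{n-1}(\{u=t\})\ge P_*(\Omega).
\end{equation}
Second,
\begin{equation}\label{null}
P_*(\Omega')=P_*(\Omega)\qquad\text{if $\Omega'\subset\Omega$ is open and }\HH^{n-1}(\Omega\setminus\Omega')=0.
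\end{equation}
Indeed, sequences admissible for $\Omega'$ are admissible for $\Omega$. Conversely, from $E\Subset\Omega$ we can remove finitely many balls that cover $\overline E\setminus\Omega'$ and have arbitrarily small total perimeter and volume.

\begin{lemma}\label{seq}
Let $p:=P_*(\Omega)<\infty$. There are nonempty smooth sets $E_1\Subset E_2\Subset\cdots$ with union $\Omega$ whose boundaries $S_k:=\partial E_k$ have the following properties.
\begin{enumerate}
\item[(i)] $S_k$ contains no dyadic point, and the number of its points on a line is bounded by a constant depending on $k$.
\item[(ii)] The measures $\mu_k:=\HH^{n-1}|_{S_k}$ converge weakly to a measure $\mu$ of mass $p$ without atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact set $K\subset\Omega$, a number $\ve\in(0,\frac14)$, and $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $K$. For a suitable member $E$ of an almost minimizing sequence and small $\delta$, the function $\psi:=\zeta+(1-\zeta)(\chi_E*\rho_\delta)$ belongs to $C_c^\infty(\Omega)$, equals $1$ on $K$, and satisfies
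\[
\int|\nabla\psi|\,\dr x\le P(E)+\|\nabla\zeta\|_\infty\|1-\chi_E*\rho_\delta\|_{L^1(\Omega)}<p+\ve.
\]
Choose a polynomial $q$ with $|q-\psi|<\ve$ on $\overline\Omega$ and $\int_\Omega|\nabla q|\,\dr x<p+\ve$. By the coarea formula and Sard's theorem, there is a regular value $c\in(\ve,1-\ve)$, not taken at any dyadic point, such that $E':=\Omega\cap\{q>c\}$ has perimeter at most $(p+\ve)/(1-2\ve)$. We have $K\subset E'\Subset\Omega$. A line that meets $\partial E'$ also meets $\partial\Omega$, where $q<c$. It therefore meets $\partial E'$ at most $\deg q$ times.

Repeating this construction gives nested sets with union $\Omega$, property (i), and $P(E_k)\to p$. Pass to a subsequence along which $\mu_k\rightharpoonup\mu$. For every $x$ and $r>0$,
\[
\limsup_{k\to\infty}P(E_k\setminus B_r(x))\le p-\mu(\{x\})+P(B_r(x)).
\]
Letting $r\to0$ along a diagonal sequence, we obtain $\mu(\{x\})=0$ from the minimality of $p$.
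\end{proof}

\section{Interior Approximation by the Sublevel Sets of a Morse Function}

In this section, the estimate of the level sets of a function is reduced to a condition on a graph.

\begin{definition}\label{fit}
A \emph{grid} $G$ in $\Omega$ is a locally finite union of compact segments parallel to the axes (edges), which meet only at their ends (vertices), together with an enumeration $z_1,z_2,\dots$ of the vertices. Let $\sigma$ be an edge with ends $z_a,z_b$, $a<b$, and let $w'$ denote the derivative along $\sigma$ in the direction from $z_a$ to $z_b$. A smooth function $w$ \emph{fits} $\sigma$ if, on $\sigma$,
\begin{enumerate}
\item[(i)] $a-\frac12<w<b+\frac12$;
\item[(ii)] $w'>0$ wherever $a+\frac12\le w\le b-\frac12$;
\item[(iii)] $w'$ has at most two zeros, and they are simple and are not at the ends.
\end{enumerate}
\end{definition}

These conditions persist under $C^2$-small perturbations of $w|_\sigma$.

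\begin{proposition}\label{reduction}
If \eqref{star} holds, then there is a grid $G$ in $\Omega$ with the following property. For every Morse exhaustion function $w$ that fits all but finitely many edges of $G$, there is a diffeomorphism $\Phi$ of $\Omega$ such that $u=w\circ\Phi^{-1}$ satisfies \eqref{opt}.
\end{proposition}

\begin{proof}
Let $p,E_k,S_k,\mu_k,\mu$ be as in Lemma \ref{seq}, and let $\nu$ be the outer unit normal of $S_k$. The grid is built in Steps 1--3 and the diffeomorphism in Steps 4--5.

\smallskip
1. \emph{Coarse cubes and a flattening map.} For each $k$, let $\mathcal Q_k$ be a translate of the standard tiling by closed cubes of side $1/k$, chosen so that the union $Y_k$ of the faces is $\mu$-null and contains no dyadic point. A \emph{$k$-block} is a union of cubes of $\mathcal Q_k$ that meet $\overline\Omega$. After passing to a subsequence of $(E_k)$, we have
\begin{equation}\label{coarse}
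\mu_l(A)\le\mu(A)+\frac1k\quad\text{for $l\ge k$ and all $k$-blocks $A$},\qquad
\HH^{n-1}(Y_k\cap\Omega\setminus E_k)\le\frac1k.
\end{equation}

In thin, disjoint tubular neighborhoods of the $S_k$, set
\[
\Pi(x+s\nu(x)):=x+\theta_k(s)\nu(x)\qquad\text{for }x\in S_k,
\]
where $\theta_k(0)=0$, $\theta_k'(0)=1/k$, $0<\theta_k'\le2$, and $\theta_k(s)=s$ outside a sufficiently short interval. Extended by the identity, $\Pi$ is a diffeomorphism of $\Omega$ with $\|D\Pi\|\le3$. On $S_k$,
\begin{equation}\label{cofPi}
\cof D\Pi=\nu\otimes\nu+\tfrac1k(I-\nu\otimes\nu),\qquad\text{so that}\quad|(\cof D\Pi)e_i|<b_i:=|\nu_i|+\tfrac2k.
\end{equation}
The purpose of $\Pi$ is to flatten the staircases created in Step 4, so that no constant is lost.

\smallskip
2. \emph{The graph and its weights.} Put $E_0:=\emptyset$ and
\[
W_k:=\overline{E_{k+1}}\setminus E_k\quad(k\ge0),\qquad O_k:=E_{k+1}\setminus\overline{E_{k-1}}\quad(k\ge1).
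\]
The open sets $O_k$ cover $\Omega$, only consecutive ones intersect, and $S_k$ meets only $O_k$. Let $\eta_k\in C_c^\infty(O_k)$ be a partition of unity, and let $L_k\subset O_k$ be a compact neighborhood of $\supp\eta_k$.

For negative powers $h_1\ge h_2\ge\cdots$ of $2$, let $m_k$ be $h_k$ times the counting measure on $h_k\Z$, let $m_0:=0$, and define
\[
\lambda_k:=(m_k+m_{k+1})^{\otimes(n-1)},\qquad
\tilde\mu_k(A):=h_k^{n-1}\sum_{i=1}^n\ \sum_{x\in S_k\cap A,\ \pi_ix\in h_k\Z^{n-1}}b_i(x).
\]
We choose the $h_k\le1/k$ successively, so small that:
\begin{enumerate}
\item[(a)] $\sqrt n\,h_k\|\nabla\eta_k\|_\infty\le2^{-k-1}$, and $3\sqrt n\,h_k$ is less than $\dist(\supp\eta_l,\R^n\setminus L_l)$ and $\dist(L_l,\R^n\setminus O_l)$ for all $l\le k+1$;
\item[(b)] $|(\cof D\Pi(y))e_i|\le b_i(x)$ whenever $x\in S_k$ and $|y-x|\le3\sqrt n\,h_k$;
\item[(c)] $\tilde\mu_k(A)\le(1+\frac{2n}k)\mu_k(A)+\frac1k$ for all $l$-blocks $A$ with $l\le k$;
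\item[(d)] $\sum_i\sum_Y\lambda_k(\pi_i(Y\cap W_k))\le 2^n/k$ for every choice of $h_{k+1}\le h_k$, where $Y$ runs over the hyperplanes in $Y_k$ orthogonal to $e_i$.
\end{enumerate}
Condition (b) can be met by \eqref{cofPi}. For (c), the function $\xi\mapsto\sum_{x\in S_k\cap A,\,\pi_ix=\xi}b_i(x)$ is bounded by Lemma \ref{seq}(i). It is upper semicontinuous at every regular value of $\pi_i|_{S_k}$, hence almost everywhere. Thus, by the area formula,
\[
\limsup_{h_k\to0}\tilde\mu_k(A)\le\sum_i\int_{S_k\cap A}b_i|\nu_i|\,\dr\HH^{n-1}\le\Big(1+\frac{2n}k\Big)\mu_k(A).
\]
Condition (d) follows from \eqref{coarse}, since the sets $Y\cap W_k$ are compact and $\lambda_k\rightharpoonup2^{n-1}\mathscr L^{n-1}$ as $h_k\to0$.

Let $G_k\subset O_k$ be the union of the edges of the lattice $h_k\Z^n$ that meet $L_k$, and let $G:=\bigcup_kG_k$. The vertices of $G$ are the ends of all these lattice edges. As the lattices are nested, orthogonal lattice edges meet only at vertices. The edges of $G$ are the segments into which the vertices cut it. An edge that meets $S_k$ lies in a lattice edge of $G_k$, so it has length at most $h_k$. By (a), it misses every $L_l$ with $l\ne k$. To an edge $\sigma$ parallel to $e_i$ we give the weight
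\[
\omega(\sigma):=\begin{cases}
h_k^{n-1}\min_{\sigma\cap S_k}b_i&\text{if $\sigma$ meets $S_k$},\\[1mm]
6^{n-1}\lambda_k(\pi_i\sigma)&\text{if }\sigma\subset E_{k+1}\setminus\overline{E_k},\ k\geq0.
\end{cases}
\]
In either case,
\begin{equation}\label{crude}
\omega(\sigma)\le6^{n-1}\lambda_k(\pi_i\sigma)\le(12/k)^{n-1}\qquad\text{if $\sigma$ meets $W_k$, $k\ge1$}.
\end{equation}

\smallskip
3. \emph{The enumeration.} List first the vertices in $E_1$, then those in $E_2\setminus E_1$, and so on. To order the vertices in $E_{k+1}\setminus E_k$, number the cubes of $\mathcal Q_k$ that meet $\overline\Omega$ as $Q_1,\dots,Q_J$. Proceed cube by cube, and use the lexicographic order $\preceq$ within each cube. Let $\mathcal C_m$ be the set of edges with exactly one end among $z_1,\dots,z_m$. We claim that
\begin{equation}\label{cut}
\limsup_{m\to\infty}\sum_{\sigma\in\mathcal C_m}\omega(\sigma)\le p.
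\end{equation}

Suppose that $z_m\in Q_j\cap E_{k+1}\setminus E_k$. Then $z_1,\dots,z_m$ are the vertices in
\[
U:=E_k\cup\Big(E_{k+1}\cap\big(Q_1\cup\dots\cup Q_{j-1}\cup\{x\in Q_j:x\preceq z_m\}\big)\Big).
\]
Put $A^-:=Q_1\cup\dots\cup Q_j$ and $A^+:=Q_j\cup\dots\cup Q_J$. Each $\sigma\in\mathcal C_m$ contains a relative boundary point $x$ of $U\cap\sigma$. This point lies in $W_k$, and one of the following cases occurs.
\begin{itemize}
\item $x\in S_k\cap A^+$ or $x\in S_{k+1}\cap A^-$. Such a point is not a vertex, so these edges have total weight at most $\tilde\mu_k(A^+)+\tilde\mu_{k+1}(A^-)$.
\item $x\in Y_k$. As $Y_k$ has no dyadic points, $\sigma$ crosses one of its hyperplanes orthogonally, away from the vertices. By \eqref{crude} and (d), these edges have total weight $O(1/k)$.
\item $x\in Q_j$ is the end of the half-line in which the line of $\sigma$ meets $\{y:y\preceq z_m\}$. There are at most two such edges on each line. Since $\lambda_k(\pi_iQ_j)\le(4/k)^{n-1}$, their total weight is also $O(1/k)$.
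\end{itemize}
By (c), \eqref{coarse}, and $\mu(Y_k)=0$, the sum in \eqref{cut} is at most
\[
\mu(A^+)+\mu(A^-)+O(1/k)= p+\mu(Q_j)+O(1/k).
\]
Since $\mu$ has no atoms, $\max_{Q\in\mathcal Q_k}\mu(Q)\to0$, and \eqref{cut} follows.

\smallskip
4. \emph{The squeezing maps.} Given $\delta_k\in(0,h_k/4)$, define $\phi_k:\R\to\R$ by $\phi_k(0)=0$ and $\phi_k'=m_k*\rho_{\delta_k}$. Then $|\phi_k(s)-s|\le h_k$. We let $\phi_k$ act on $\R^n$ coordinatewise. Given a sequence $\ve=(\ve_k)$ in $[0,1]$, define $y=\Phi_\ve(x)$ by
\begin{equation}\label{implicit}
y=x+\sum_k(1-\ve_k)\,\eta_k(y)\,(\phi_k(x)-x).
\end{equation}
By (a), the right side is a $\frac12$-contraction of $\R^n$ in the variable $y$. Thus $y$ is uniquely determined, and $y=x$ if either point lies outside $\Omega$. By the implicit function theorem, $\Phi_\ve:\Omega\to\Omega$ is smooth and
\begin{equation}\label{DPhi}
D\Phi_\ve=\Lambda\operatorname{diag}(d_1,\dots,d_n),\qquad
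d_j=\sum_k\eta_k(y)\big(\ve_k+(1-\ve_k)\phi_k'(x_j)\big),
\end{equation}
where $\Lambda=\big(I-\sum_k(1-\ve_k)(\phi_k(x)-x)\otimes\nabla\eta_k(y)\big)^{-1}$ has norm at most $2$. If all $\ve_k>0$, then for fixed $y\in\Omega$ the $j$th component of the right side of \eqref{implicit} is an increasing diffeomorphism of $\R$ in the variable $x_j$. In this case $\Phi_\ve$ is a diffeomorphism of $\Omega$.

Call $l$ \emph{active} at $x$ if $\eta_l(y)\ne0$. If $k$ is the least active index, then the only other possible one is $k+1$, and (a) gives
\begin{equation}\label{active}
|x-y|\le\sqrt n\,h_k,\qquad B_{3\sqrt nh_k}(y)\subset L_l\quad\text{for every active }l.
\end{equation}
In particular, near $W_k$ the map $\Phi_\ve$ depends only on $\ve_k$ and $\ve_{k+1}$, and it does so smoothly.

Now let $w$ be as in the statement, and write $\Gamma_t:=\{w=t\}$ and ${\bf n}:=\nabla w/|\nabla w|$. Once the $\delta_k$ are fixed, \eqref{locbd} allows us to choose $\ve_k>0$ such that
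\[
\|\cof D(\Pi\circ\Phi_\ve)-\cof D(\Pi\circ\Phi_0)\|\le\frac{2^{-k}}{1+\sup_t\HH^{n-1}(\Gamma_t\cap W_k)}\qquad\text{on }W_k.
\]
Set $\Phi:=\Pi\circ\Phi_\ve$ and $J_i:=|\cof D(\Pi\circ\Phi_0)\,e_i|$. Since $\Gamma_t$ leaves each $W_k$ as $t\to\infty$, the area formula yields
\begin{equation}\label{area}
\HH^{n-1}(\Phi(\Gamma_t))=\int_{\Gamma_t}|(\cof D\Phi){\bf n}|\,\dr\HH^{n-1}
\le\sum_{i=1}^n\int_{\Gamma_t}J_i\,|{\bf n}_i|\,\dr\HH^{n-1}+o(1).
\end{equation}

\smallskip
5. \emph{Counting intersections with edges.} By \eqref{DPhi}, with $y=\Phi_0(x)$,
\[
J_i(x)=|\cof(D\Pi(y)\Lambda)\,e_i|\ \prod_{j\ne i}\ \sum_k\sum_{a\in h_k\Z}\eta_k(y)\,h_k\,\rho_{\delta_k}(x_j-a).
\]
Expand the product, and consider a nonzero term, given by pairs $(k_j,a_j)$ for $j\ne i$. Let $x'$ be the point with $x_i'=x_i$ and $x_j'=a_j$ for $j\neq i$. By \eqref{active}, $x'\in L_l$ for every active $l$. Taking $l=\max_jk_j$, we see that $x'$ lies on an edge $\sigma$ of $G$ parallel to $e_i$. Assign the term to $\sigma$.

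If $\sigma$ meets $S_k$, then $k$ is the only active index. Hence every $\eta_l$ has an extremum at $y$, and $\Lambda=I$. Also, $y$ is within $3\sqrt n\,h_k$ of every point of $\sigma$. By (b), the single term assigned to $\sigma$ is at most $\omega(\sigma)\prod_{j\ne i}\rho_{\delta_k}(x_j-a_j)$. If instead $\sigma\subset E_{k+1}\setminus\overline{E_k}$, then all $k_j\in\{k,k+1\}$, and the terms assigned to $\sigma$ add up to at most
\[
6^{n-1}\prod_{j\ne i}\ \sum_{l\in\{k,k+1\},\ l\geq1}m_l(\{a_j\})\,\rho_{\delta_l}(x_j-a_j).
\]
In both cases the bound is a function of $\pi_ix$ with integral $\omega(\sigma)$. Therefore
\[
J_i(x)\le\sum_{\sigma\parallel e_i}\omega(\sigma)\,\kappa_\sigma(\pi_ix)\,\chi_{I_\sigma}(x_i),
\]
where $I_\sigma$ is the range of $x_i$ on $\sigma$, and $\kappa_\sigma$ is a probability density supported within distance $r_\sigma:=\sqrt n\max\{\delta_l:O_l\cap\sigma\ne\emptyset\}$ of the point $\pi_i\sigma$.

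Let $N_\sigma(t)$ be the largest number of solutions of $w=t$ on a translate of $\sigma$ by a vector of length at most $r_\sigma$. The area formula for $\pi_i|_{\Gamma_t}$ turns \eqref{area} into
\begin{equation}\label{count}
\HH^{n-1}(\Phi(\Gamma_t))\le\sum_\sigma\omega(\sigma)N_\sigma(t)+o(1).
\end{equation}
Each $O_l$ meets finitely many edges. We can therefore choose the $\delta_l$ so small that all these translates lie in $\Omega$, and that conditions (i)--(iii) of Definition \ref{fit} hold on the translates of every edge that $w$ fits. The finitely many other edges have $N_\sigma(t)=0$ for large $t$.

Let $t$ be large, and let $m$ be an integer with $|t-m|\le\frac12$. If $z_m\notin\sigma$, then (i) and (ii) give $N_\sigma(t)\le1$ for $\sigma\in\mathcal C_m$ and $N_\sigma(t)=0$ for $\sigma\notin\mathcal C_m$. At most $2n$ edges contain $z_m$. They have $N_\sigma(t)\le3$ by (iii), and their weights tend to $0$ by \eqref{crude}. Now \eqref{cut} and \eqref{count} show that $\limsup_{t\to\infty}\HH^{n-1}(\Phi(\Gamma_t))\le p$. The opposite bound is \eqref{lower}.
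\end{proof}

\begin{lemma}\label{model}
For every grid in $\Omega$ there is a Morse exhaustion function $f$ that fits all edges and has no critical point at a vertex.
\end{lemma}

\begin{proof}
Set $f(x)=m+\sum_i(x-z_m)_i$ near $z_m$. On an edge from $z_a$ to $z_b$, $a<b$, join the two germs by an increasing function. If a germ is decreasing, first insert a nondegenerate turning point close to that end. The resulting function fits the edge. Extend it smoothly to a neighborhood of $G$ so thin that the extension still tends to infinity at $\partial\Omega$, and patch it with any exhaustion function away from $G$. A small perturbation in the strong $C^2$ topology makes it a Morse function.
\end{proof}

\begin{theorem}\label{morse}
Let $n\ge2$. Condition \eqref{star} holds if and only if $\Omega$ has a Morse exhaustion function $u$ with $\sup_{t\in\R}\HH^{n-1}(\{u=t\})<\infty$. In that case, $u$ can be chosen to satisfy \eqref{opt}.
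\end{theorem}

\begin{proof}
If \eqref{star} holds, apply Proposition \ref{reduction} to the function of Lemma \ref{model}, and use \eqref{locbd} for bounded $t$. The converse follows from \eqref{lower} and \cite[Theorem 3.1]{CLT}.
\end{proof}

\section{Interior Approximation with Prescribed Topology for $n\ne3$}

We first show that, for $n\ge4$, the function in Theorem \ref{morse} can largely be prescribed up to a diffeomorphism. We then specialize to collars and to balls.

\subsection{Prescribed Morse functions}

\begin{theorem}\label{flex}
Let $n\ge4$, and let $\Omega$ satisfy \eqref{star}. Let $v$ be a Morse exhaustion function such that either
\begin{enumerate}
\item[(A)] only finitely many critical points have index $n-1$ or $n$, or
\item[(B)] only finitely many critical points have index $0$ or $1$.
\end{enumerate}
Then there is a diffeomorphism $\Phi$ of $\Omega$ such that $u=v\circ\Phi^{-1}$ satisfies \eqref{opt}.
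\end{theorem}

\begin{proof}
Take $G$ from Proposition \ref{reduction} and $f$ from Lemma \ref{model}. We may compose $v$ with an increasing diffeomorphism of $\R$ or with a diffeomorphism of $\Omega$. It suffices to achieve in this way that $v=f$ on all but finitely many edges of $G$.

\smallskip
1. \emph{Preparation.} Both functions are proper and bounded below. After reparametrizing $v$, we may thus assume that $\tau:=f-v$ is positive in case (A) and negative in case (B). Choose $T$ larger than the values of $v$ at the finitely many exceptional critical points. Delete finitely many edges, so that $v,f>T$ on what remains, which we still call $G$.

By diffeomorphisms supported in small disjoint balls, move the critical points of $v$ off $G$. At a vertex $z$, both $v$ and $f$ are now submersions. Hence there is an orientation-preserving germ of a diffeomorphism that fixes $z$ and transforms $v-v(z)$ into $f-f(z)$. By the disc theorem, it extends to a diffeomorphism supported in an arbitrarily small ball. We may therefore assume that $\tau$ is constant near each vertex, while the preceding inequalities still hold on $G$.

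\smallskip
2. \emph{General position.} Fix a closed neighborhood of the critical set of $v$ that misses $G$. Consider the smooth vector fields $V$ on $\{\nabla v\ne0\}$ that satisfy $V\cdot\nabla v=1$ and equal $\nabla v/|\nabla v|^2$ in this neighborhood. They form a Baire space in the $C^\infty_{\rm loc}$ topology. Write $\gamma_x(s)$ for the orbit of $V$ with $\gamma_x(0)=x$. We claim that a generic $V$ has the following properties:
\begin{enumerate}
\item[($\alpha$)] for every $x\in G$, the orbit segment $C_x:=\{\gamma_x(s\tau(x)):0\le s\le1\}$ is defined;
\item[($\beta$)] $V$ is nowhere tangent to the interior of an edge;
\item[($\gamma$)] $C_x\cap C_{x'}=\emptyset$ for distinct $x,x'\in G$.
\end{enumerate}
Call a vertex, or a compact arc in the interior of an edge, a \emph{piece}. Countably many pairs of disjoint pieces account for all pairs of distinct points of $G$. Properties ($\alpha$) and ($\beta$) on a piece $A$ are open conditions on $V$. Given ($\alpha$) on $A$ and on a disjoint piece $A'$, so is ($\gamma$) on $A\times A'$. It remains to show that these conditions are dense.

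By subdividing, we may assume that $A$ lies in a flow box with coordinates $(q,v)\in\R^{n-1}\times\R$, in which $V=\partial_v$. Write $A$ as $s\mapsto(q(s),v(s))$; a vertex is treated as a constant curve. Conjugate $V$ by a diffeomorphism that preserves $v$ and is supported near $A$. For our three properties, this has the same effect as keeping $V$ and moving $A$. We can thus replace $q(s)$ by $q(s)+\xi+s\xi'$ for any small $\xi,\xi'\in\R^{n-1}$. Almost every $\xi'$ gives ($\beta$).

Property ($\alpha$) can fail only if the orbit converges to a critical point above the level $T$, going upward in case (A) and downward in case (B). By the index assumption and the stable manifold theorem, such orbits fill countably many manifolds of dimension at most $n-2$. Their $q$-coordinates fill countably many manifolds of dimension at most $n-3$. The $q$-coordinates of the orbits through $A'$ lie on countably many smooth curves, and $1\le n-3$. Since $1+(n-3)<n-1$, the perturbed curve misses all these sets for almost every $\xi$. This proves density, and Baire's theorem gives the claim.

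\smallskip
3. \emph{Sliding along the orbits.} For $A\subset G$, put $C_A:=\bigcup_{x\in A}C_x$. The sets $C_\sigma$, with $\sigma$ an edge, are compact. They form a locally finite family, because $v\ge\min\{v(x),f(x)\}$ on $C_x$.

For each vertex $z$, choose $a_z\in C_c^\infty(\{\nabla v\ne0\};[0,1])$ equal to $1$ near $C_z$. By ($\gamma$), the supports can be taken disjoint and locally finite, with $\tau=\tau(z)$ on $G\cap\supp a_z$. Let $\Theta_1$ be the time-one map of the complete vector field $\sum_z\tau(z)a_zV$. Then $\Theta_1(x)\in C_x$ for $x\in G$, and $\tau_1:=f-v\circ\Theta_1$ vanishes on $G$ near the vertices.

For each edge $\sigma$, let $A_\sigma$ be the support of $\tau_1|_\sigma$. By ($\beta$) and ($\gamma$), the map $(x,s)\mapsto\gamma_x(s\tau(x))$ embeds a neighborhood of $A_\sigma\times[0,1]$ in $\sigma\times\R$. Extend the function $\tau_1(x)$ from this embedded surface, and cut it off close to $C_{A_\sigma}$. We obtain $a_\sigma\in C_c^\infty(\{\nabla v\ne0\})$, with disjoint and locally finite supports, such that $a_\sigma=\tau_1(x)$ on $C_x$ for $x\in\sigma$ and $a_\sigma=0$ on $C_x$ for $x\in G\setminus\sigma$. The time-one map $\Theta_2$ of $\sum_\sigma a_\sigma V$ carries $\Theta_1(x)$ to $\gamma_x(\tau(x))$. Hence $v\circ\Theta_2\circ\Theta_1=f$ on $G$, as required.
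\end{proof}

\subsection{Collars and balls}
If an exhaustion function $u$ has no critical points outside a compact set, then its gradient flow identifies $\{u\ge t_0\}$ with $\{u=t_0\}\times[t_0,\infty)$ for large $t_0$. The sets $\{u<t\}$, $t\ge t_0$, are then smooth and diffeomorphic to $\Omega$. Thus the topological assumption in the next theorem is necessary.

\begin{theorem}\label{collar}
Let $n\ne3$, and let $\Omega$ be diffeomorphic to the interior of a compact smooth manifold with boundary. Condition \eqref{star} holds if and only if $\Omega$ has an exhaustion function $u$ without critical points outside a compact set and with $\limsup_{t\to\infty}\HH^{n-1}(\{u=t\})<\infty$. In that case, $u$ can be chosen to satisfy \eqref{opt}.
\end{theorem}

\begin{proof}
The existence of $u$ implies \eqref{star} as in Theorem \ref{morse}. Conversely, assume \eqref{star}. If $n\ge4$, apply Theorem \ref{flex} to a Morse exhaustion function that equals a collar coordinate outside a compact set.

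Let $n=2$. The finitely many ends of $\Omega$ have disjoint closed collars $A\cong\mathbb S^1\times[0,\infty)$. Attach to $A$ the disc in the Riemann sphere that is bounded by $\mathbb S^1\times\{0\}$ and lies on its other side. This gives a simply connected domain $D$. For $S_k$ as in Lemma \ref{seq} and $k$ large, $S_k\cap A$ separates $\mathbb S^1\times\{0\}$ from the end, so it contains a closed curve essential in $A$. This curve bounds a domain $D_k\subset D$, and every compact subset of $D$ lies in $D_k$ for large $k$. Along a subsequence, the lengths of the curves $\partial D_k$ converge to numbers $\ell_A$ with $\sum_A\ell_A\le P_*(\Omega)$.

If the complement of $D$ is a point $x_0$, set $u=-\log|x-x_0|$ near that end. Otherwise, take normalized conformal maps $g_k$ and $g$ onto $D_k$ and $D$. They are defined on $\{|z|<1\}$ if $\infty\notin D$, and on $\{|z|>1\}$, fixing $\infty$, if $\infty\in D$. By Carath\'eodory's kernel theorem, $g_k\to g$ locally uniformly. The function $|g_k'|$ is subharmonic, including at $\infty$ in the second case. Hence $g_k(\{|z|=r\})$ has length at most $r\HH^1(\partial D_k)$, and $g(\{|z|=r\})$ has length at most $r\ell_A$. Set $u=-\log\big|1-|g^{-1}|\big|$ near that end. Any smooth extension of these functions to $\Omega$ satisfies \eqref{opt}, by \eqref{lower}.
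\end{proof}

For simply connected domains, no assumption on the ends is needed.

\begin{theorem}\label{balls}
Let $n\ne3$, and let $\Omega$ be connected and simply connected. The following are equivalent:
\begin{enumerate}
\item[(i)] $\HH^{n-1}(\partial\Omega\setminus\Omega^0)<\infty$;
\item[(ii)] there are smooth balls $E_k\Subset\Omega$ with $E_k\to\Omega$ in $L^1$ and $\sup_kP(E_k)<\infty$;
\item[(iii)] there is a smooth embedding $\Psi:B_1(0)\to\Omega$ such that
\[
\HH^{n-1}\big(\Omega\setminus\Psi(B_1(0))\big)=0,\qquad\lim_{r\uparrow1}P\big(\Psi(B_r(0))\big)=P_*(\Omega)<\infty.
\]
\end{enumerate}
If $\Omega$ is diffeomorphic to $\R^n$, then $\Psi$ can be chosen onto $\Omega$.
\end{theorem}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs proof. For $n=2$, the preceding argument shows that the Riemann map works. Let $n\ge4$. If $\Psi_0:B_1(0)\to\Omega$ is a diffeomorphism, apply Theorem \ref{flex} to $v=-\log(1-|\Psi_0^{-1}|^2)$ and take $\Psi=\Phi\circ\Psi_0$. By \eqref{null}, it remains to find an open set $\Omega'\subset\Omega$, diffeomorphic to $\R^n$, with $\HH^{n-1}(\Omega\setminus\Omega')=0$.

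By the disc theorem, a union of smooth balls $D_1\Subset D_2\Subset\cdots$ is diffeomorphic to $\R^n$. It thus suffices to prove the following claim, in which $\HH^{n-1}_\infty$ is the Hausdorff content: \emph{for every smooth ball $D\Subset\Omega$ and compact $K\subset\Omega$, there are smooth balls $D^*$ with $D\Subset D^*\Subset\Omega$ and $\HH^{n-1}_\infty(K\setminus D^*)$ arbitrarily small.}

Choose a smooth ball $D^+$ with $D\Subset D^+\Subset\Omega$, and $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $K$. Let $h>0$ satisfy
\[
\sqrt n\,h\|\nabla\eta\|_\infty\le\tfrac12,\qquad5\sqrt n\,h<\min\{\dist(D,\partial D^+),\dist(K,\partial\Omega)\}.
\]
Let $\Gamma$ be the union of the edges of $h\Z^n$ at distance at most $2\sqrt n\,h$ from $K$. Enlarge $D^+$ by thin fingers, so that it contains all vertices of $\Gamma$ and its boundary is transverse to $\Gamma$. Then $\Gamma\setminus D^+$ consists of finitely many disjoint arcs with ends on $\partial D^+$. By van Kampen's theorem, $\Omega\setminus D^+$ is simply connected. The arcs are therefore homotopic, relative to their ends, to disjoint arcs in an outer collar of $\partial D^+$. Since $n\ge4$, general position makes the homotopy an isotopy, fixed near the ends. Extending this isotopy and pulling back the collar, we obtain a smooth ball $D'\Subset\Omega$ that contains $\overline{D^+}\cup\Gamma$.

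Choose $\delta<h/4$ such that $D'$ contains the closed $\sqrt n\,\delta$-neighborhood of $\Gamma$. Define $\phi$ from $h$ and $\delta$ as in Step 4 of the proof of Proposition \ref{reduction}. As there, for $0<\ve<1$ the equation
\[
y=x+(1-\ve)\eta(y)(\phi(x)-x)
\]
defines a diffeomorphism $x\mapsto y$ of $\Omega$ with $|y-x|\le\sqrt n\,h$. Let $D^*$ be the image of $D'$, so that $D\Subset D^*$. If $y\in K\setminus D^*$, then $x\notin D'$. Hence at least two coordinates of $x$ are farther than $\delta$ from $h\Z$. For these, $\phi(x_j)\in h(\Z+\frac12)$ and $|y_j-\phi(x_j)|\le\ve h$. Thus $K\setminus D^*$ lies within $2\ve h$ of a fixed finite union of $(n-2)$-planes, and its content tends to $0$ with $\ve$.
\end{proof}

\section{Failure of Topology-Preserving Approximation for $n=3$}

In this section, we remove from a convex body a sequence of thin knotted pins that converge to a boundary point. Each pin forces an approximating set of small area and genus to have about the same density in two given cubes.

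For a smooth bounded set $E\subset\R^3$, let $\mathfrak g(E)$ be the sum of the genera of the components of $\partial E$. For a cube $Z$, put $d(Z):=|E\cap Z|/|Z|$.

\begin{lemma}\label{knot}
Let $U\subset\R^3$ be a closed box with two disjoint closed cubes $Z,Z'$ in its interior, and let $M>0$. There is a smooth embedded arc $\alpha\subset U$, with ends on $\partial U$, that has the following property. Let $K$ be a piecewise smooth simple closed curve with $K\cap U=\alpha$, and let $E$ be a smooth bounded set whose boundary meets $K$ transversally at smooth points. If
\[
P(E)\le M,\qquad\mathfrak g(E)\le M,\qquad\#(K\cap\partial E)\le M,
\]
then
\begin{equation}\label{dich}
d(Z)\big(1-d(Z')\big)+d(Z')\big(1-d(Z)\big)\le\tfrac1{10}.
\end{equation}
The arc $\alpha$ can be chosen to avoid any given compact smooth arc.
\end{lemma}

\begin{proof}
Write $S:=\partial E$. The proof has four steps.

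\smallskip
1. \emph{Rings.} In the cube $(-\frac12,\frac12)^3$, with $r=(x_1^2+x_2^2)^{1/2}$, consider the solid torus $\{(r-\frac14)^2+x_3^2\le\frac1{64}\}$. It is foliated by horizontal circles. By scaling, every open cube $R$ contains such a \emph{ring} $V(R)$. Put $s(R):=\HH^2(S\cap R)/|R|^{2/3}$. With an absolute constant $C$,
\begin{equation}\label{ring}
\begin{aligned}
d(R)&\le Cs(R)&&\text{if no circle of $V(R)$ lies in $E$},\\
1-d(R)&\le Cs(R)&&\text{if no circle of $V(R)$ lies in $\R^3\setminus\overline E$}.
\end{aligned}
\end{equation}
Indeed, let $R$ be the unit cube. The map $x\mapsto(r,x_3)$ is $1$-Lipschitz, so the circles that meet $S$ fill a volume of at most $3s(R)$. In the first case they cover $E\cap V(R)$, and the Poincar\'e inequality gives
\[
|V(R)|\,d(R)\le|E\cap V(R)|+\int_R|\chi_E-d(R)|\,\dr x\le Cs(R).
\]
The second case is symmetric.

\smallskip
2. \emph{The arc.} Let $l$ be a large integer. Divide $Z$ into $l^3$ equal open cubes $R_a$, and each $R_a$ into $l^3$ equal open cubes $R_{ab}$, where $1\le a,b\le l^3$. Divide $Z'$ likewise into cubes $R_a'$ and $R_{ab}'$.

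On a segment crossing $U$, tie $l^6$ trefoil knots in disjoint small balls, indexed by the pairs $j=(a,b)$. The trefoil group $\langle x,y\mid xyx=yxy\rangle$ maps onto the symmetric group $\mathfrak S_3$ by $x\mapsto(12)$, $y\mapsto(23)$. This is the usual three-coloring of the trefoil diagram. In the $j$th ball, bring two differently colored strands side by side, and surround the pair by two parallel round circles $c_j,c_j'$. These circles are homotopic in the complement of the arc, and they represent the conjugacy class of a product of two meridians of different colors. All $2l^6$ circles bound pairwise disjoint discs in $U$, which of course meet the arc.

The core circles of the rings $V(R_{ab})$ and $V(R'_{ab})$ also bound disjoint discs. By the disc theorem and the uniqueness of tubular neighborhoods, a diffeomorphism supported in the interior of $U$ carries thin tubular neighborhoods of $c_{(a,b)}$ and $c'_{(a,b)}$, disjoint from the arc, onto
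\[
V(R_{ab})\qquad\text{and}\qquad V(R_{ba}'),
\]
respectively. Note the exchange of indices. Let $\alpha$ be the image of the knotted arc. A further small diffeomorphism of $U$, fixing the rings, makes $\alpha$ avoid a given arc.

\smallskip
3. \emph{Few pairs of rings are separated.} Let $X:=\R^3\setminus K$, and let $\widetilde X\to X$ be the double cover determined by the linking number with $K$ modulo $2$. By van Kampen's theorem, for each $j$ there is a homomorphism $\varrho_j:\pi_1(X)\to\mathfrak S_3$ that three-colors the $j$th trefoil and gives the rest of $K$ a single color. It sends all meridians to transpositions. Its restriction to $\pi_1(\widetilde X)$ therefore takes values in the alternating group $\Z_3$, and defines a class $\vartheta_j\in H^1(\widetilde X;\Z_3)$.

For $j=(a,b)$, all circles of $V(R_{ab})$ and $V(R'_{ba})$, suitably oriented, are freely homotopic in $X$ and have even linking number with $K$. Each of them thus has a closed lift in one and the same class $\beta_j\in H_1(\widetilde X;\Z_3)$. The homomorphism $\varrho_j$ sends these circles to $3$-cycles, while $\varrho_i$ with $i\ne j$ sends them to the identity. So $\vartheta_i(\beta_j)\ne0$ exactly when $i=j$, and the $\beta_j$ are linearly independent.

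Call $j$ \emph{separated} if one of these circles lies in $E$ and another lies in $\R^3\setminus\overline E$. Let $\widetilde S\subset\widetilde X$ be the preimage of $S\setminus K$. For separated $j$, the class $\beta_j$ is represented on both sides of $\widetilde S$. By the Mayer-Vietoris sequence, it lies in the image of $H_1(\widetilde S;\Z_3)$. The surface $S\setminus K$ is homotopy equivalent to a cell complex with at most $2\mathfrak g(E)+\#(K\cap S)\le3M$ one-cells. Hence $\dim H_1(\widetilde S;\Z_3)\le6M$, and at most $6M$ indices are separated.

\smallskip
4. \emph{Averaging.} If $(a,b)$ is not separated, then \eqref{ring} gives
\[
d(R_{ab})\big(1-d(R'_{ba})\big)\le C\big(s(R_{ab})+s(R'_{ba})\big).
\]
The mean of the right side over all $(a,b)$ is $O(l^{-2})$. Here and below, the constants depend only on $M$, $Z$, and $Z'$. By the Poincar\'e inequality on the cubes $R_a$ and $R_b'$, the means of $|d(R_{ab})-d(R_a)|$ and $|d(R'_{ba})-d(R'_b)|$ are $O(l^{-1})$. Consequently,
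\[
d(Z)\big(1-d(Z')\big)=l^{-6}\sum_{a,b}d(R_a)\big(1-d(R_b')\big)\le6Ml^{-6}+O(l^{-1}).
\]
The same bound holds with $Z$ and $Z'$ exchanged. Choosing $l$ large gives \eqref{dich}.
\end{proof}

\begin{theorem}\label{three}
There are a bounded smooth convex domain $\Omega_0\subset\R^3$ with $0\in\partial\Omega_0$ and a homeomorphism $H$ of $\R^3$ with the following properties.
\begin{enumerate}
\item[(i)] $H$ restricts to a $C^\infty$ diffeomorphism of $\R^3\setminus\{0\}$, and $|H(x)-x|\le C|x|^2$.
\item[(ii)] The domain $\Omega:=H(\Omega_0)$ satisfies $\HH^2(\partial\Omega)=P(\Omega)<\infty$.
\item[(iii)] For all smooth sets $E_j\Subset\Omega$ with $E_j\to\Omega$ in $L^1$,
\[
P(E_j)+\mathfrak g(E_j)\to\infty.
\]
\end{enumerate}
In particular, Theorems \ref{flex}--\ref{balls} are false for $n=3$.
\end{theorem}

\begin{proof}
1. \emph{Construction.} Let $\Omega_0\subset\{x_3>0\}$ be a bounded smooth convex domain containing $[-2,2]^2\times(0,2]$. For $k\ge1$, put $r_k:=100^{-k}$ and
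\[
U_k:=\Big(\frac1{k+4/3},\frac1{k-1/3}\Big)\times(-r_k,r_k)^2.
\]
Only consecutive boxes $U_k$ intersect. Let $Z_k$ be the closed cube with center $(1/k,0,r_k/2)$ and side $r_k/2$. It meets no box other than $U_{k-1}$ and $U_k$. Choose a closed box $U_k'\subset U_k\cap\{|x_2|<r_k/2,\ x_3>0\}$ with $Z_k\cup Z_{k+1}$ in its interior. Let $D_k$ be the closed ball with center $(1/(k+\frac12),3r_k/4,r_k/2)$ and radius $r_k/8$. It lies in $U_k$ and meets no other $U_i$. Its vertical projection has area $a_k=\pi r_k^2/64<1$, and the vertical segments from $D_k$ down to $\{x_3=0\}$ miss $U_k'$.

Apply Lemma \ref{knot} to $U_k'$, $Z_k$, $Z_{k+1}$, and $M=k/a_k$. Prolong the resulting arc in $U_k\cap\{x_3>0\}\setminus U_k'$, avoiding these vertical segments, until one end reaches $\{x_3=0\}$ and the other reaches the top of $D_k$, both transversally. Call the prolonged arc $\alpha_k$. We choose the $\alpha_k$ successively so that they are pairwise disjoint.

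Now push the boundary of $\Omega_0$ inward in a thin finger along $\alpha_k$, and inflate its tip until it encloses $D_k$. This gives a diffeomorphism $H_k$ of $\R^3$, supported in an arbitrarily small neighborhood of $\alpha_k\cup D_k$, such that
\[
H_k(\Omega_0)\subset\Omega_0\setminus(\alpha_k\cup D_k),\qquad\HH^2\big(H_k(\partial\Omega_0)\setminus\partial\Omega_0\big)\le2^{-k}.
\]
We take the supports pairwise disjoint and contained in $U_k$. We also take the finger so thin that it occupies at most one tenth of $Z_k$ and of $Z_{k+1}$. Let $H=H_k$ on the support of $H_k$, and let $H$ be the identity elsewhere. The boxes $U_k$ have diameter $O(k^{-2})$ and distance comparable to $1/k$ from the origin. Thus $H$ is a homeomorphism satisfying (i), and (ii) follows by summing the areas. Moreover, $|\Omega\cap Z_k|\ge\frac45|Z_k|$.

\smallskip
2. \emph{Proof of} (iii). Let $E\Subset\Omega$ be smooth with $P(E)+\mathfrak g(E)\le m$, where $m$ is a positive integer, and let $k\ge m$. By Sard's theorem and the area formula for the vertical projection of $\partial E$, some vertical segment from $D_k$ to $\{x_3=0\}$ meets $\partial E$ transversally in at most $k/a_k$ points. Join it to the ends of $\alpha_k$ by a chord of $D_k$ and by a segment in $\{x_3=0\}$. The resulting simple closed curve has no further points on $\partial E$, since its other three parts lie outside $\Omega$. Hence \eqref{dich} holds for $Z_k$ and $Z_{k+1}$. In particular,
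\[
d(Z_{k+1})\le\tfrac12\quad\Longrightarrow\quad d(Z_k)\le\tfrac15\qquad\text{for all }k\ge m.
\]
The cubes $Z_k$ converge to $0\in\partial\Omega$, so $d(Z_k)=0$ for large $k$. Downward induction gives $d(Z_m)\le\frac15$, and therefore
\[
|\Omega\setminus E|\ge\tfrac35|Z_m|.
\]
The right side depends only on $m$, which proves (iii).

Finally, $\Omega$ is diffeomorphic to $\R^3$ and satisfies \eqref{star}. Smooth balls have genus zero, and the high sublevel sets of an exhaustion function without critical points near $\partial\Omega$ have constant genus. By (iii), their perimeters tend to infinity as they approach $\Omega$.
\end{proof}

\begin{remark}\label{even}
For $n=3$, even an optimal sequence of smooth balls need not give a collar as in Theorem \ref{collar}. Carry out the construction using only the pins with even $k$. For even $k$, the sphere of radius $1/(k+\frac32)$ about $0$ misses the supports of all these pins. Cut off the ball that it bounds, round the edge, and push the boundary slightly inward. This gives smooth balls $E_k\Subset\Omega$ with $E_k\to\Omega$ in $L^1$ and $P(E_k)\to P(\Omega)$.

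Suppose that $u$ is as in Theorem \ref{collar}. For large even $k$, inequality \eqref{dich} holds for $Z_k$, $Z_{k+1}$, and all the sets $\{u<t\}$, $t\ge t_0$. But $d(Z_k)$ increases continuously with $t$ from $0$ to at least $\frac45$. At the moment when it equals $\frac12$, the left side of \eqref{dich} equals $\frac12$, a contradiction.
\end{remark}

\section{An Application to Normal Traces and Further Remarks}

We close with a consequence for divergence-measure fields and two comments. Let $\Omega$ satisfy \eqref{star}, and let $\FF\in L^\infty(\Omega;\R^n)$ have a finite measure as its divergence. By \cite[Theorem 5.2]{CLT}, there is $g\in L^\infty(\partial\Omega\setminus\Omega^0;\HH^{n-1})$ such that
\begin{equation}\label{GG}
\int_\Omega\varphi\,\dr\dv\FF+\int_\Omega\FF\cdot\nabla\varphi\,\dr x=\int_{\partial\Omega\setminus\Omega^0}\varphi\,g\,\dr\HH^{n-1}\qquad\text{for }\varphi\in C_c^1(\R^n).
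\end{equation}
This trace can now be computed along a deformation of the boundary, as in \cite{CF} for Lipschitz boundaries.

\begin{corollary}
Let $u$ be given by Theorem \ref{morse} or Theorem \ref{collar} and satisfy \eqref{opt}. For every such $\FF$ there is a null set $\mathcal N\subset\R$ such that, for all $\varphi\in C(\overline\Omega)$,
\[
\int_{\partial\Omega\setminus\Omega^0}\varphi\,g\,\dr\HH^{n-1}
=\lim_{t\to\infty,\ t\notin\mathcal N}\int_{\{u=t\}}\varphi\,\FF\cdot\frac{\nabla u}{|\nabla u|}\,\dr\HH^{n-1}.
\]
In particular, $\|g\|_{L^1}\le P_*(\Omega)\|\FF\|_\infty$.
\end{corollary}

\begin{proof}
Test $\dv\FF$ with $\varphi\,\zeta(u)$, $\zeta\in C_c^\infty(\R)$, and use the coarea formula. For almost every $t$, and all $\varphi$ in a countable dense subset of $C^1_c(\R^n)$, the integral over $\{u=t\}$ equals the left side of \eqref{GG} with $\{u<t\}$ in place of $\Omega$. Dominated convergence gives the formula for these $\varphi$. For almost every $t$, the flux measure on $\{u=t\}$ has mass at most $\|\FF\|_\infty\HH^{n-1}(\{u=t\})$. By \eqref{opt}, the formula extends to all continuous $\varphi$, and the bound follows.
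\end{proof}

\begin{remark}
Theorem \ref{flex} needs some restriction on $v$, even for smooth $\Omega$. On $\Omega=\{1<|x|<2\}$, take a radial exhaustion function that oscillates $k$ times between $k-1$ and $k+1$ for every $k$. Perturb it by less than $\frac12$ to a Morse function $v$. Then $\{v=k\}$ contains $k$ disjoint compact sets, each separating the two ends of $\Omega$. The image of each under any diffeomorphism of $\Omega$ meets every ray from the origin. The image of $\{v=k\}$ therefore has area at least $kP(B_1(0))$.
\end{remark}

\begin{remark}
We do not know a geometric characterization of the domains in $\R^3$ for which the conclusions of Theorems \ref{collar} and \ref{balls} hold. By Remark \ref{even}, the existence of approximating balls and the existence of a collar are different conditions. By Theorem \ref{three}, neither follows from finite area, tameness, and smoothness of the boundary away from a single point.
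\end{remark}

\end{document}
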